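\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{\bf Remark}

\begin{document}
\title{On the stability of the $C^*$-algebra generated by two $q$-commuting isometries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\mathcal{O}_2^q$ be the universal $C^*$-algebra of two isometries with
$s_1^*s_2=qs_2s_1^*$. We give a short proof of the theorem of J{\o}rgensen,
Proskurin and Samo\u\i{}lenko that $\mathcal{O}_2^q$ is isomorphic to the
Cuntz-Toeplitz algebra $\mathcal{O}_2^0$ for every complex $q$ with $|q|<1$.
One linear equation defines both the isomorphism and its inverse, and no
computation with infinite series is needed. The same argument applies to two
families of isometries.
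\end{abstract}

\section*{Introduction}

A basic question about deformed commutation relations is whether the
$C^*$-algebra they generate depends on the deformation parameter. For the
$q$-canonical commutation relations, J{\o}rgensen, Schmitt and Werner
\cite{jsw} showed that one obtains the Cuntz-Toeplitz algebra whenever
$|q|<\sqrt2-1$. Stability is expected on the whole range $|q|<1$, both for
these relations and for their multiparameter versions.

One family for which this is known is $\mathcal{O}_2^q$, the universal unital
$C^*$-algebra with generators $s_1,s_2$ and relations
\[
s_1^*s_1=s_2^*s_2=1,\qquad s_1^*s_2=qs_2s_1^* .
\]
For $q=0$ it is the Cuntz-Toeplitz algebra $\mathcal{O}_2^0$, whose generators
we write as $t_1,t_2$. The main theorem of J{\o}rgensen, Proskurin and
Samo\u\i{}lenko \cite[Theorem 1 and Remark 1]{jps} states that
$\mathcal{O}_2^q\simeq\mathcal{O}_2^0$ for $|q|<1$. It was extended to two
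families of isometries by Ostrovska and Yakymiv \cite{oy}, by Kuzmin,
Ostrovskyi, Proskurin, Weber and Yakymiv \cite{kopwy}, and, with several
parameters, by Krutoi \cite{kru}.

The proofs in \cite{jps} and \cite[Sec.~2]{kopwy} consist of three separate
verifications. First, an explicit element of the deformed algebra is checked to
be an isometry. Next, an element of the undeformed algebra is defined by a
series and checked to be an isometry, by expanding a double series, discarding
its off-diagonal terms and telescoping the rest. Finally, another series is
telescoped to show that the two substitutions undo each other.

We replace all three by the study of the equation
\[
x=td+qsxs^*,\qquad d=(1-|q|^2ss^*)^{1/2},
\]
in which $s$ is a fixed isometry and $x,t$ are arbitrary elements. Each of
$x,t$ determines the other, so the two substitutions are mutually inverse
before any relation is imposed. The main observation is that $x^*x-1$ satisfies
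a linear equation of the same kind, with free term $d(t^*t-1)d$. This settles
both isometry conditions at once. The proof uses only the contraction principle
and the universal properties of the two algebras.

The isomorphism obtained is the one found in \cite{jps}, and the factor $d$
comes from there; our contribution is the proof. The contraction principle was
already used in this subject in \cite{jsw}, for a nonlinear equation. A link
with classical dilation theory is noted in Remark~\ref{rem}.

The theorem is proved in Sec.~\ref{SubsecIso}. The rest of the note gives two
by-products. In Sec.~\ref{SubsecFock} we recover the faithfulness of the Fock
representation, and in Section~\ref{SecFam} we recover the extensions to two
families. The independent results of \cite{jps} on $|q|=1$ are not considered
here. All homomorphisms below are unital $*$-homomorphisms.

\section{The $C^*$-algebra $\mathcal{O}_2^q$}

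\subsection{\label{SubsecIso}The isomorphism with $\mathcal{O}_2^0$}

Fix $q\in\mathbb{C}$ with $|q|<1$. Let $s$ be an isometry in a unital
$C^*$-algebra $\mathcal{B}$, and let $d=(1-|q|^2ss^*)^{1/2}$, which is positive
and invertible. We call a pair $(x,t)$ of elements of $\mathcal{B}$
\emph{linked} if
\begin{equation}\label{link}
x=td+qsxs^* .
\end{equation}

\begin{lemma}\label{Lem}
\textup{(a)} For each $x\in\mathcal{B}$ there is exactly one $t$, and for each
$t\in\mathcal{B}$ exactly one $x$, such that $(x,t)$ is linked.

\textup{(b)} If $(x,t)$ is linked, then
\[
s^*x=qxs^*,\quad x^*x=1
\qquad\Longleftrightarrow\qquad
s^*t=0,\quad t^*t=1 .
\]
\end{lemma}

\begin{proof}
(a) The element $d$ is invertible, and the map $x\mapsto td+qsxs^*$ is a strict
contraction of $\mathcal{B}$, so it has a unique fixed point.

(b) Multiplying (\ref{link}) on the left by $s^*$ gives
\[
s^*x-qxs^*=s^*td ,
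\]
so the conditions $s^*x=qxs^*$ and $s^*t=0$ are equivalent. Assume that they
hold. Since $s^*t=0$, equation (\ref{link}) gives
$x^*x=d\,t^*t\,d+|q|^2s\,x^*x\,s^*$. Subtracting $1=d^2+|q|^2ss^*$, we get
\begin{equation}\label{defect}
x^*x-1=d(t^*t-1)d+|q|^2s(x^*x-1)s^* .
\end{equation}
If $x^*x=1$, then $d(t^*t-1)d=0$, so $t^*t=1$. If $t^*t=1$, then
$\|x^*x-1\|\le|q|^2\|x^*x-1\|$, so $x^*x=1$.
\end{proof}

\begin{theorem}\label{Thm}
For every $q\in\mathbb{C}$ with $|q|<1$, one has
$\mathcal{O}_2^q\simeq\mathcal{O}_2^0$.
\end{theorem}

\begin{proof}
Take $s=s_1$ in $\mathcal{O}_2^q$ and $s=t_1$ in $\mathcal{O}_2^0$. By (a)
there are linked pairs $(s_2,t)$ in $\mathcal{O}_2^q$ and $(x,t_2)$ in
$\mathcal{O}_2^0$. By (b) and the universal properties there are homomorphisms
\begin{align*}
\phi&\colon\mathcal{O}_2^0\rightarrow\mathcal{O}_2^q,
& \phi(t_1)&=s_1, & \phi(t_2)&=t,\\
\psi&\colon\mathcal{O}_2^q\rightarrow\mathcal{O}_2^0,
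& \psi(s_1)&=t_1, & \psi(s_2)&=x .
\end{align*}
They match the chosen isometries, so they preserve equation (\ref{link}). Thus
$(\phi(x),t)$ and $(x,\psi(t))$ are linked, and the uniqueness in (a) gives
$\phi(x)=s_2$ and $\psi(t)=t_2$. Hence $\phi\psi$ and $\psi\phi$ fix the
generators, and $\psi=\phi^{-1}$.
\end{proof}

\begin{remark}\label{rem}
Iterating (\ref{link}) gives $x=\sum_{k\ge0}s^k\,td\,(qs^*)^k$, which is the
series of \cite[Lemma 2]{jps}; a single step of this recursion underlies the
telescoping in \cite[Lemma 3]{jps}. The series is also the classical embedding
of a strict contraction into a backward shift, see \cite{nf}, applied to $qs^*$,
whose defect operator is $d$. In that language (\ref{defect}) is a Stein
equation.
\end{remark}

\subsection{\label{SubsecFock}The Fock representation of $\mathcal{O}_2^q$}

A Fock representation is one with a cyclic unit vector $\Omega$ annihilated by
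the adjoints of both generators. For $\mathcal{O}_2^0$ such a representation
exists, is unique up to unitary equivalence, and is faithful, see \cite{cun}.
Equation (\ref{link}) transfers these facts to $\mathcal{O}_2^q$, which
recovers \cite[Proposition 1]{jps}.

\begin{proposition}
For $|q|<1$, the algebra $\mathcal{O}_2^q$ has a Fock representation, unique up
to unitary equivalence, and this representation is faithful.
\end{proposition}

\begin{proof}
Identify the two algebras by $\phi$, so that $s_1=t_1$ and $(s_2,t_2)$ is
linked. In any representation, if $s_1^*\Omega=0$, then the adjoint of
(\ref{link}) gives $s_2^*\Omega=d\,t_2^*\Omega$. As $d$ is invertible, the two
algebras have the same Fock representations.
\end{proof}

\section{\label{SecFam}Two families of isometries}

Let $Q=(q_{ik})$ be a complex $n\times m$ matrix, and let
$\mathcal{O}_{n,m}^Q$ be the universal unital $C^*$-algebra with generators
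$s_1,\dots,s_n,x_1,\dots,x_m$ and relations
\[
s_i^*s_j=\delta_{ij}1,\qquad x_k^*x_l=\delta_{kl}1,\qquad
s_i^*x_k=q_{ik}x_ks_i^* .
\]
For $Q=0$ this is the Cuntz-Toeplitz algebra $\mathcal{O}_{n+m}^0$. The next
theorem is due to Krutoi \cite{kru}, and to \cite{oy,kopwy} when all entries of
$Q$ are equal. Our proof needs only the addition of indices.

\begin{theorem}
If $|q_{ik}|<1$ for all $i,k$, then
$\mathcal{O}_{n,m}^Q\simeq\mathcal{O}_{n+m}^0$.
\end{theorem}

\begin{proof}
Let $s_1,\dots,s_n$ satisfy $s_i^*s_j=\delta_{ij}1$ in a unital $C^*$-algebra.
The row $(s_1,\dots,s_n)$ is an isometry, so for any element $y$ and scalars
$\lambda_i$,
\begin{equation}\label{bound}
\Bigl\|\sum_i\lambda_is_iys_i^*\Bigr\|\le\max_i|\lambda_i|\,\|y\| .
\end{equation}
In particular, $d_k=(1-\sum_i|q_{ik}|^2s_is_i^*)^{1/2}$ is invertible. Call two
$m$-tuples $(x_k)$ and $(t_k)$ linked if
\[
x_k=t_kd_k+\sum_iq_{ik}s_ix_ks_i^*,\qquad k=1,\dots,m .
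\]
By (\ref{bound}) and the contraction principle, either tuple may be prescribed
freely and determines the other. For linked tuples,
$s_i^*x_k-q_{ik}x_ks_i^*=s_i^*t_kd_k$. So the relations
$s_i^*x_k=q_{ik}x_ks_i^*$ are equivalent to the relations $s_i^*t_k=0$. When
they hold, the elements $y_{kl}=x_k^*x_l-\delta_{kl}1$ satisfy
\[
y_{kl}=d_k(t_k^*t_l-\delta_{kl}1)d_l
+\sum_i\overline{q}_{ik}q_{il}\,s_iy_{kl}s_i^* .
\]
By (\ref{bound}) and the invertibility of $d_k$ and $d_l$, we have $y_{kl}=0$
if and only if $t_k^*t_l=\delta_{kl}1$. Both parts of Lemma~\ref{Lem} therefore
hold for tuples, and the proof of Theorem~\ref{Thm} applies with tuples in
place of single elements.
\end{proof}

\end{document}
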